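\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\conc}{\stackrel{c}{\sim}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Whitney Tower Concordance of Arbitrary Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two links cobound a Whitney tower concordance of order $k-1$ if and only if they are $C_k$-concordant. This solves a problem of Conant, Schneiderman and Teichner, who treated the case where one of the links is trivial. The result holds in every oriented $3$-manifold, and the trees of the tower are exactly those of the claspers. For links in $S^3$, we show that a single concordance is enough, that the equivalence classes are the double cosets of two subgroups in a finitely generated nilpotent group, and that the relation is decidable for each order and each number of components. We obtain a similar classification of spatial graphs up to edge-homotopy and vertex-homotopy.
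\end{abstract}
\maketitle

\section{Introduction}
Link concordance can be approximated in two ways, one in dimension three and one in dimension four.

The first comes from the $C_k$-moves of Goussarov and Habiro \cite{G,H}, which preserve all finite type invariants of degree less than $k$. Meilhan and Yasuhara \cite{MY} called \emph{$C_k$-concordance} the equivalence relation generated by $C_k$-moves and concordance. They classified knots up to $C_k$-concordance for all $k$, and string links for $k\le 6$.

The second comes from Whitney towers. One allows the annuli of a concordance to be immersed, pairs their double points by Whitney disks, pairs the new intersections by further Whitney disks, and so on up to a given order. Conant, Schneiderman and Teichner described the links in $S^3$ which are related in this way to the unlink, in terms of Milnor, Sato--Levine and higher-order Arf invariants \cite{CST12}. They developed a parallel theory for string links \cite{CST16}.

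A $C_k$-move always gives rise to a Whitney tower of order $k-1$. In the other direction, the following is known.

\begin{theorem}[\cite{CST20}]\label{cst}
A link in $S^3$ bounds a Whitney tower of order $k-1$ in the $4$-ball if and only if it is $C_k$-concordant to the unlink.
\end{theorem}

String links form a group up to concordance, so two of them can be compared by looking at their quotient. Closed links have no such structure, and the argument of \cite{CST20} needs the unlink at one end of the tower. The general case is left open in the introduction of that paper.

\begin{problem}[Conant--Schneiderman--Teichner \cite{CST20}]
If two links cobound a Whitney tower concordance of order $k-1$, are they $C_k$-concordant?
\end{problem}

In this paper, we prove that the answer is yes, for all $k$ and for links in any oriented $3$-manifold. More precisely, any Whitney tower concordance, framed or twisted, can be replaced by a concordance, followed by one clasper surgery for each tree of the tower, followed by a second concordance. The proof is short. As in \cite{CST20}, we confine the singularities to $4$-balls which are bounded by iterated Bing doubles. We then cut the remaining embedded surface at a level where it has one circle for each component, and at this level we turn each Bing double into a slice link by a mirror clasper.

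We then classify arbitrary links in $S^3$ up to Whitney tower concordance. In \cite{MY}, string links are studied by combining clasper calculus with various closures, the plat closure among them, which make invariants of closed objects available. Plat closures also appear here, where they bring closed links into the nilpotent groups of string links modulo $C_k$-concordance. The equivalence classes become double cosets, and it follows that the relation is decidable. It also follows that two Whitney tower concordant links differ by $C_k$-moves and just one concordance. The double coset description is modelled on Birman's theorem for plats \cite{Bi} and on the structure theorems of Habegger and Lin for link-homotopy and concordance \cite{HL90,HL98}.

The same method applies to self $C_k$-concordance. It also classifies the spatial embeddings of any finite graph up to the edge-homotopy and vertex-homotopy of Taniyama \cite{T}.

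The paper is arranged as follows. Section \ref{statements} contains the definitions and the statements of the main results. Section \ref{clasp} collects the facts on claspers and Whitney towers that we need, and proves three lemmas. The Problem is solved in Section \ref{proofs}. Links in $S^3$ are classified in Section \ref{sphere}, and spatial graphs in Section \ref{graphs}.

\section{Statements of the main results}\label{statements}

\subsection{Preliminaries}
Throughout, $M$ is a connected oriented $3$-manifold without boundary, and $I=[0,1]$. Links are ordered and oriented, and have $m$ components unless otherwise stated. Concordances are smooth, and $L\conc L'$ means that $L$ and $L'$ are concordant.

\subsubsection{Trees}
A \emph{tree} is a finite unitrivalent tree whose univalent vertices are labelled by elements of $\{1,\dots,m\}$, except that one of them may carry a twist symbol instead. The tree is \emph{twisted} if this happens, and \emph{framed} otherwise. Its \emph{order} is its number of trivalent vertices. A \emph{forest} is a finite multiset of trees.

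\begin{convention}
We do not record the signs of trees, nor the cyclic orders at their trivalent vertices. In particular, taking a mirror image does not change the tree of a clasper or the forest of a Whitney tower.
\end{convention}

\subsubsection{Whitney towers}
We refer to \cite{CST12,CST20} for details. Let $L$ and $L'$ be links in $M$. Let $A=A_1\cup\dots\cup A_m$ be a union of generically immersed oriented annuli in $M\times I$, where $A_j$ runs from $L_j\times\{0\}$ to $L'_j\times\{1\}$. A \emph{Whitney tower concordance} $\cW$ between $L$ and $L'$ is obtained from such an $A$ by adding finitely many Whitney disks, each of which pairs two intersection points among the surfaces already present.

Each unpaired intersection point of $\cW$ determines a framed tree. Its trivalent vertices correspond to the Whitney disks leading to that point, and its labels to the sheets of $A$ on which these disks rest. In the same way, each Whitney disk with twisting $\omega\neq0$ determines a twisted tree, which we count $|\omega|$ times. All these trees make up the \emph{forest of $\cW$}.

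The tower has \emph{order $n$} if all its Whitney disks are framed and all its trees have order at least $n$.\footnote{In \cite{CST20} such a tower is also said to have \emph{degree} $n+1$, and twisted disks of order greater than $n$ are allowed. These can be framed by boundary twists, which only create intersections of order greater than $n$.}

\subsubsection{Claspers and $C_k$-concordance}
We refer to \cite{H} for the general theory. A tree clasper for a link $L$ is \emph{simple} if its leaves bound disjoint disks, called \emph{caps}, whose interiors miss the clasper, which are compatible with the framings, and which meet $L$ in one point each. Labelling each leaf by the component through its cap gives a framed tree. A \emph{twisted} clasper \cite{CST20} is defined in the same way, except that one leaf has framing $\pm1$ and a cap disjoint from $L$. It gives a twisted tree.

By a \emph{clasper} we always mean one of these two kinds. Surgery along a clasper $\Gamma$ modifies $L$ inside a ball, and the result is denoted by $L_\Gamma$.

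A \emph{$C_k$-move} is surgery along a simple clasper whose tree has order $k-1$, that is, $k+1$ leaves. It is a \emph{self $C_k$-move} if all leaves have the same label. Surgery along a simple clasper of higher order is realized by $C_k$-moves \cite[Thm.~3.17]{H}. The relation generated by isotopy and $C_k$-moves is \emph{$C_k$-equivalence}. Adding concordance gives \emph{$C_k$-concordance}, and using self $C_k$-moves instead gives \emph{self $C_k$-concordance}. These notions apply to tangles, with endpoints fixed.

\subsubsection{String links and plat closures}\label{plat}
Let $\SL(N)$ be the monoid of $N$-string links in $D^2\times I$, with unit $\1$. In a product $x\cdot y$, we place $x$ above $y$. The reflection of $x$ in $D^2\times\{1/2\}$ is denoted by $\ov x$. Both $x\cdot\ov x$ and $\ov x\cdot x$ are concordant to $\1$, see \cite{HL98}. Habiro showed that $\SL(N)$ modulo $C_k$-equivalence is a finitely generated nilpotent group \cite[Thm.~5.4]{H}. Hence so is the quotient $\cG_k(m)$ of $\SL(2m)$ by $C_k$-concordance.

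Let $V$ be the tangle of $m$ nested caps, and $C$ the tangle of $m$ nested cups. The \emph{plat closure} of $\theta\in\SL(2m)$ is the link $V\cdot\theta\cdot C$. Every link in $S^3$ arises in this way. Define two subgroups of $\cG_k(m)$ by
\begin{align*}
\Sigma_+&=\{\alpha \mid V\cdot\alpha \text{ is $C_k$-concordant to } V\},\\
\Sigma_-&=\{\beta \mid \beta\cdot C \text{ is $C_k$-concordant to } C\}.
\end{align*}

\subsection{Links in a $3$-manifold}
Our main result is the following.

\begin{theorem}\label{main}
Let $L$ and $L'$ be links in $M$, and let $t$ be a forest. The following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ cobound a Whitney tower concordance with forest $t$,
\item $L$ and $L'$ are related by a finite sequence of concordances and clasper surgeries, performed in either direction, whose trees form $t$,
\item there are links $K\conc L$ and $K'\conc L'$ such that $K$ is obtained from $K'$ by surgery along disjoint claspers whose trees form $t$.
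\end{enumerate}
\end{theorem}

When $M=S^3$ and $L'$ is the unlink, the equivalence of (1) and (2) is the main theorem of \cite{CST20}, where signs are also recorded. Taking forests of framed trees of order at least $k-1$, we obtain the solution of the Problem.

\begin{corollary}\label{order}
Let $k\ge1$. Two links in $M$ cobound a Whitney tower concordance of order $k-1$ if and only if they are $C_k$-concordant. In particular, every concordance invariant which is of finite type of degree less than $k$ is an invariant of Whitney tower concordance of order $k-1$.
\end{corollary}

The second assertion holds because $C_k$-moves preserve finite type invariants of degree less than $k$ \cite[\S6]{H}.

\begin{remark}
Theorem \ref{main} preserves each individual tree. It therefore applies equally to any other class of towers defined by a condition on the trees, such as the twisted towers of \cite{CST12}.
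\end{remark}

\subsection{Links in the $3$-sphere}
In $S^3$ we can say more.

\begin{theorem}\label{class}
Let $k\ge1$, and let $L$ and $L'$ be the plat closures of $\theta,\theta'\in\SL(2m)$. The following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ cobound a Whitney tower concordance of order $k-1$,
\item $L$ and $L'$ are $C_k$-concordant,
\item $L$ is concordant to a link which is $C_k$-equivalent to $L'$,
\item $\theta'\in\Sigma_+\,\theta\,\Sigma_-$ in $\cG_k(m)$,
\item the relation in $(4)$ holds in every finite quotient of $\cG_k(m)$.
\end{enumerate}
Moreover, for each $m$ and $k$ there is an algorithm which decides, from diagrams of $L$ and $L'$, whether these conditions hold.
\end{theorem}

By (3), if $L$ and $L'$ cobound a tower of order $k-1$, then the concordance class of $L$ contains a link having \emph{all} the finite type invariants of $L'$ of degree less than $k$.

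\begin{remark}\label{uniform}
The algorithm uses a finite amount of data depending on $(m,k)$, namely a presentation of $\cG_k(m)$ and generators of $\Sigma_\pm$. We prove that these data exist, but we give no procedure for producing them from $(m,k)$. For $k\le6$, the results of \cite{MY} provide explicit complete invariants on $\cG_k(m)$. For larger $k$ the group involves the higher-order Arf invariants \cite{CST16}, about which we need no information.
\end{remark}

\section{Claspers and Whitney towers}\label{clasp}

\subsection{A brief review}
We use two results of Conant, Schneiderman and Teichner. They are stated by these authors in the $4$-ball or in $S^3\times I$. Both are local, so that the ambient manifold plays no role.

\begin{lemma}[\cite{CST12,CST20}]\label{local}
Let $\cW$ be a Whitney tower concordance on $A\looparrowright M\times I$, with forest $\{t_1,\dots,t_r\}$. After a homotopy of $A$ fixing its boundary, there are disjoint $4$-balls $B_1,\dots,B_r$ in the interior of $M\times I$ with the following properties.
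\begin{enumerate}
\item $A$ is embedded outside the interiors of these balls, and transverse to their boundaries.
\item The preimage of $B_i$ is a union of disjoint disks, one in the $j$th annulus for each vertex of $t_i$ labelled $j$.
\item The labelled link $H_i=A\cap\partial B_i$ is obtained from an unlink by surgery along a single clasper with tree $t_i$.
\end{enumerate}
\end{lemma}

Let us recall where these balls come from. By finger moves, the tower can be split without changing its forest \cite[Lem.~2.18]{CST12}, and Whitney moves then remove the clean framed disks. The remaining Whitney disks fall into disjoint families, one for each $t_i$, and $B_i$ is a regular neighbourhood of the $i$th family together with its unpaired point. A small ball around an unpaired point meets the two sheets through it in disks bounded by a Hopf link. Enlarging the ball to contain one more Whitney disk replaces one component of the boundary link by its Bing double. For a twisted tree, one starts from a $\pm1$-framed unknot. So $H_i$ is an iterated Bing double along $t_i$, and such a link is the result of one clasper surgery on an unlink \cite[\S7]{H}, \cite{CST20}.

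\begin{lemma}[\cite{CST07,CST12,CST20}]\label{easy}
If $\Gamma$ is a clasper for $L$ with tree $t$, then $L$ and $L_\Gamma$ cobound a Whitney tower concordance with forest $\{t\}$.
\end{lemma}

\subsection{Thin balls}
Let $X$ be a link or a spatial graph in $M$.

\begin{definition}
A $3$-ball $B\subset M$ is \emph{thin} for $X$ if $(B,B\cap X)$ is a regular neighbourhood in $(M,X)$ of a finite contractible $1$-complex which meets $X$ in finitely many points. We call this complex a \emph{spine} of $B$.
\end{definition}

A clasper together with its caps lies in a thin ball, and so does a band attached to $X$. If $X$ is the closure or the plat closure of a string link, then the complement of the interior of $D^2\times I$ in $S^3$ is a thin ball.

\begin{lemma}\label{thin}
Let $B$ and $B'$ each be a disjoint union of finitely many thin balls for $X$, and suppose that no vertex of $X$ lies in both. Then some ambient isotopy preserving $X$ moves $B$ off $B'$.
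\end{lemma}

\begin{proof}
The two spines have dimension one, and their points on $X$ can be slid along the edges of $X$. So there is a homeomorphism $h$, isotopic to the identity through maps preserving $X$, which moves the spine of $B$ off that of $B'$. By the uniqueness of regular neighbourhoods, there are homeomorphisms $g$ and $g'$ of the same kind which shrink $B$ and $B'$ into arbitrarily small neighbourhoods of their spines. Then $hg(B)$ misses $g'(B')$, so $g'^{-1}hg(B)$ misses $B'$.
\end{proof}

\subsection{Fusions}
Given a link and a finite family of disjoint bands attached to it, compatibly with its orientation, form the \emph{incidence graph} whose vertices are the components and whose edges are the bands. If this graph has no cycle, the result of the band sums is called a \emph{fusion}.

We write $L\sqcup S$ when $S$ lies in a union of disjoint balls which miss $L$. A fusion of $L\sqcup S$ is \emph{over $L$} if each connected component of the incidence graph contains exactly one component of $L$.

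\begin{lemma}\label{fusion}
$(1)$ Let $L$ be a link or a string link, and suppose that $S$ meets each of its balls in a slice link. Then every fusion of $L\sqcup S$ over $L$ is concordant to $L$.

$(2)$ Let $P=P_1\cup\dots\cup P_m$ be a compact oriented surface, properly embedded in $M\times I$. Suppose that each $P_j$ is connected and planar, and meets $M\times\{0\}$ in a non-empty link $J_j$ and $M\times\{1\}$ in a single circle $L'_j$. Set $J=\bigcup J_j$ and $L'=\bigcup L'_j$. Then there are unlinks $U$, $U'$ and an $m$-component link $K'$ such that
\begin{itemize}
\item $K'$ is a fusion of $J\sqcup U$, in which the components of $J_j$ become part of the $j$th component,
\item $K'$ is also a fusion of $L'\sqcup U'$ over $L'$.
\end{itemize}
In particular, $K'\conc L'$.
\end{lemma}

\begin{proof}
(1) Over the first half of $I$, take the product of $L$ with an interval, together with slice disks for $S$ lying over its balls. Over the second half, attach the bands. Each component of the resulting surface is obtained from one component of the product by boundary sums with disks, so the surface is a concordance.

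(2) Since $P$ has codimension two, it can be isotoped so that the projection to $I$ has all its minima first, then all its saddles at a single level, then all its maxima. See \cite{KSS} for this normal form, and \cite{BP} for the rearrangement of critical points in a general product. The minima add an unlink $U$ to $J$, and the saddles are given by disjoint bands attached to $J\sqcup U$.

Removing the disks around the maxima does not disconnect $P_j$. Hence the circles and bands belonging to $P_j$ have a connected incidence graph. Choose a maximal subtree in each of these $m$ graphs, and lower the corresponding saddles a little. The level between these saddles and the others is a fusion $K'$ of $J\sqcup U$, with exactly one circle $K'_j$ in each $P_j$.

Let $Q_j$ be the part of $P_j$ above this level. It is attached to the rest of the connected surface $P_j$ along the single circle $K'_j$, so it is connected. It is planar and has the two boundary circles $K'_j$ and $L'_j$. Hence it is an annulus. Read from the top, it consists of the births of an unlink followed by band sums. Since $\chi(Q_j)=0$, there are as many bands as births, and the incidence graph, being connected, has no cycle. This exhibits $K'$ as a fusion of $L'\sqcup U'$ over $L'$.
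\end{proof}

\subsection{Mirror claspers}
The last ingredient comes from the group structure on string links.

\begin{lemma}\label{mirror}
Let $H\subset S^3$ be obtained from an unlink by surgery along a clasper with tree $t$. Then there is a clasper $\Gamma$ for $H$, with the same tree $t$, such that $H_\Gamma$ is a slice link.
\end{lemma}

\begin{proof}
Write the unlink as the closure of $\1$. By Lemma \ref{thin}, we may assume that the given clasper $\Gamma_0$ and its caps lie in $D^2\times I$. Then $H$ is the closure of $\sigma=\1_{\Gamma_0}$, hence also of $\sigma\cdot\1$. Let $\Gamma$ be the reflection of $\Gamma_0$, placed in the second factor of $\sigma\cdot\1$. It has tree $t$, and $H_\Gamma$ is the closure of $\sigma\cdot\ov\sigma$. This string link is concordant to $\1$, so its closure is slice.
\end{proof}

\section{Proof of the main theorem}\label{proofs}
We now prove Theorem \ref{main}. The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ follows by stacking the concordances and the towers given by Lemma \ref{easy}. It remains to prove $(1)\Rightarrow(3)$. Let $\cW$ be a Whitney tower concordance between $L$ and $L'$, on annuli $A$, with forest $t=\{t_1,\dots,t_r\}$.

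\subsection{Removing the singularities}
Let $B_i$ and $H_i$ be given by Lemma \ref{local}, and let $P$ be the part of $A$ outside the interiors of the balls $B_i$. Its $j$th component $P_j$ is an embedded annulus with finitely many open disks removed. So $P_j$ is connected and planar.

By general position, there are disjoint arcs $a_i$ from $\partial B_i$ to $M\times\{0\}$ which miss $P$, and whose interiors miss all the balls. The union of $B_i$ with a thin tubular neighbourhood of $a_i$ is a $4$-ball which meets the boundary of $M\times I$ in a $3$-ball disjoint from $L$. Remove these $r$ four-dimensional balls from $M\times I$. What remains is diffeomorphic to $M\times I$, by a diffeomorphism which is the identity on $M\times\{1\}$ and near $L\times\{0\}$.

In this way $P$ becomes a properly embedded surface in $M\times I$, which runs from the link
\[ J=L\sqcup H_1\sqcup\dots\sqcup H_r \]
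to $L'$. Here the $H_i$, or their mirror images, lie in disjoint balls $b_i\subset M$ which miss $L$. The part of $J$ lying on $P_j$ consists of $L_j$ and of all components of the $H_i$ that are labelled $j$.

\subsection{The link $K'$}
Apply Lemma \ref{fusion}(2) to $P$. We obtain an unlink $U$, which we may place in a ball $b_0$ disjoint from $L$ and from the other $b_i$, and a family of bands attached to $J\sqcup U$. The fusion along these bands is an $m$-component link $K'\conc L'$.

The $j$th component of $K'$ contains $L_j$, so this fusion is over $L$. It also contains every component of the $H_i$ labelled $j$.

\subsection{The link $K$}
By Lemmas \ref{local}(3) and \ref{mirror}, each ball $b_i$ with $i\geq1$ contains a clasper $\Gamma_i$ for $H_i$, with tree $t_i$, such that $(H_i)_{\Gamma_i}$ is slice. Enclose each $\Gamma_i$ and its caps in a thin ball $N_i\subset b_i$.

The bands may run through the balls $b_i$ in a complicated way. However, Lemma \ref{thin} moves them off all the $N_i$, by an isotopy preserving $J\sqcup U$. This changes $K'$ only by an isotopy. The $\Gamma_i$ are now disjoint claspers for $K'$, and their caps miss the bands. A leaf labelled $j$ lies on the $j$th component of $K'$. So $\Gamma_i$ still has tree $t_i$ when regarded as a clasper for $K'$.

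Let $K$ be obtained from $K'$ by surgery along $\Gamma_1,\dots,\Gamma_r$. The surgeries take place in the balls $N_i$, away from the bands. Hence $K$ is the fusion, along the same bands, of
\[ L\sqcup (H_1)_{\Gamma_1}\sqcup\dots\sqcup(H_r)_{\Gamma_r}\sqcup U. \]
This fusion is over $L$, and each of the balls $b_0,\dots,b_r$ contains a slice link. By Lemma \ref{fusion}(1), we have $K\conc L$. This proves (3), and completes the proof of Theorem \ref{main}. \qed

\section{Classification of links in the $3$-sphere}\label{sphere}
In this section we prove Theorem \ref{class}. The double coset description is established for spatial graphs, since this costs nothing more and will be used in Section \ref{graphs}. Isotopies and homeomorphisms are piecewise linear here.

\subsection{Plat presentations}
Let $G$ be a finite graph with $n$ edges and no isolated vertex. Loops and multiple edges are allowed. Write
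\[ S^3=B_+\cup(S^2\times I)\cup B_-, \]
and fix $2n$ points in a disk $D^2\subset S^2$, labelled by the half-edges of $G$.

Fix a union $V\subset B_+$ of disjoint stars, one for each vertex of $G$, where each star joins its centre to the points labelled by the half-edges at that vertex. We choose $V$ so that $(B_+,V)$ is a regular neighbourhood of a spine meeting $V$ exactly in the centres. Fix also a trivial tangle $C\subset B_-$ which joins the two half-edges of each edge.

Each $\theta\in\SL(2n)$ then gives an embedding $V\cdot\theta\cdot C$ of $G$. The balls $B_+$ and $B_-$ are thin for this embedding, and so is the complement of the interior of $D^2\times I$. When $G$ consists of $m$ loops, we take $V$ and $C$ as in Subsection \ref{plat}, and we recover the plat closure.

\begin{lemma}\label{frames}
$(1)$ Every embedding of $G$ in $S^3$ is isotopic to some $V\cdot\theta\cdot C$.

$(2)$ If $V\cdot\theta\cdot C$ and $V\cdot\theta'\cdot C$ are isotopic, then there is $\theta''\in\SL(2n)$ such that $\theta\cdot C$ is isotopic to $\theta''\cdot C$, and $V\cdot\theta''$ is isotopic to $V\cdot\theta'$, with endpoints fixed.
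\end{lemma}

\begin{proof}
Let $X\subset S^3$ be an embedding of $G$. A \emph{top frame} for $X$ is an orientation-preserving embedding $\varphi_+\colon B_+\to S^3$ with $\varphi_+^{-1}(X)=V$, which respects vertices and half-edges. A \emph{bottom frame} is an orientation-preserving embedding $\varphi_-\colon B_-\to S^3$ with $\varphi_-^{-1}(X)=C$, which sends each arc of $C$ into the corresponding edge and respects its direction.

A top frame is obtained by thickening a spine which joins a point of $S^3\setminus X$ to all the vertices. A bottom frame is obtained in the same way, using one interior point of each edge. These two frames can be taken disjoint.

Two frames $\varphi_+$, $\varphi_-$ with disjoint images extend to an orientation-preserving homeomorphism $\Phi$ of $S^3$. The part of $\Phi^{-1}(X)$ in $S^2\times I$ consists of one arc for each half-edge, running from top to bottom. By general position we may choose $\Phi$ so that these arcs lie in $D^2\times I$. Then $\Phi^{-1}(X)=V\cdot\theta\cdot C$ for some string link $\theta$, and we say that $\theta$ is \emph{read from} $(\varphi_+,\varphi_-)$. Since $\Phi$ is isotopic to the identity, this proves (1).

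Suppose that $\theta$ and $\theta''$ are read from two pairs with the same top frame, by means of $\Phi$ and $\Phi''$. Then $\Phi''^{-1}\Phi$ is the identity on $B_+$. It restricts to a homeomorphism of the complementary ball which fixes the boundary and takes $\theta\cdot C$ to $\theta''\cdot C$. By the Alexander trick, these two tangles are isotopic. Symmetrically, two string links read from the same bottom frame give isotopic tangles when capped by $V$.

Under the hypothesis of (2), the string links $\theta$ and $\theta'$ are read from two pairs of frames $(\varphi_+,\varphi_-)$ and $(\varphi'_+,\varphi'_-)$ for the same $X$. By Lemma \ref{thin}, there is a homeomorphism $h$, isotopic to the identity through maps preserving $X$, such that $h\varphi'_-(B_-)$ misses $\varphi_+(B_+)$. The string link $\theta'$ is still read from $(h\varphi'_+,h\varphi'_-)$. Any string link $\theta''$ read from $(\varphi_+,h\varphi'_-)$ has the required properties.
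\end{proof}

\subsection{Double cosets}
We consider three kinds of equivalence relations $\approx$:
\begin{itemize}
\item[(a)] $C_k$-concordance, when $G$ consists of $m$ loops,
\item[(b)] self $C_k$-concordance, when $G$ consists of $m$ loops,
\item[(c)] the relation generated by isotopy and by crossing changes between edges $e,e'$ with $e\,R\,e'$, where $G$ is arbitrary and $R$ is a reflexive and symmetric relation on its edges.
\end{itemize}
Each strand of $\theta$, and each arc of $V$ or $C$, is labelled by an edge of $G$. So $\approx$ is also defined for $2n$-string links and for tangles of the form $V\cdot\theta$ or $\theta\cdot C$, and it is compatible with stacking.

In all three cases, $\cG=\SL(2n)/\!\approx$ is a finitely generated nilpotent group. In case (a), it is $\cG_k(m)$. In case (b), a simple clasper with $2mk+1$ leaves has at least $k+1$ leaves on one strand, so that surgery along it is realized by self $C_k$-moves \cite[Lem.~1.2]{FY}. Hence $\cG$ is a quotient of $\cG_{2mk}(m)$. In case (c), it is a quotient of the group of string links up to link-homotopy, which is finitely generated and nilpotent \cite{HL90}.

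The group $\cG$ acts by stacking on classes of tangles. Let $\Sigma_+$ and $\Sigma_-$ be the stabilizers of the classes of $V$ and $C$.

\begin{proposition}\label{cosets}
The map $\theta\mapsto V\cdot\theta\cdot C$ induces a bijection from $\Sigma_+\backslash\cG/\Sigma_-$ onto the set of $\approx$-classes of embeddings of $G$ in $S^3$.
\end{proposition}

\begin{proof}
The map is well defined by the definition of $\Sigma_\pm$, and it is onto by Lemma \ref{frames}(1). We construct an inverse.

In the situation of Lemma \ref{frames}(2), we have $\theta^{-1}\theta''\in\Sigma_-$ and $\theta'\theta''^{-1}\in\Sigma_+$ in $\cG$. So $\theta'\in\Sigma_+\theta\,\Sigma_-$. Therefore the double coset of $\theta$ depends only on the isotopy class of $X=V\cdot\theta\cdot C$. We must check that it is unchanged by the other moves generating $\approx$.

A $C_k$-move, a self $C_k$-move or a crossing change on $X$ takes place in a thin ball containing no vertex. By Lemma \ref{thin}, this ball can be moved into $D^2\times I$. The move then changes $\theta$ within its class in $\cG$.

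Now let $X$ and $X'$ be concordant links. Lemma \ref{fusion}(2), applied to a concordance, gives a link which is both a fusion of $X\sqcup U$ over $X$ and a fusion of $X'\sqcup U'$ over $X'$. So it is enough to compare $X$ with a fusion of $X\sqcup U$ over $X$. Place $U$ in a small ball inside $D^2\times I$. By Lemma \ref{thin}, applied to $X\sqcup U$, we can move the bands into $D^2\times I$ as well. The fusion is then $V\cdot\theta_1\cdot C$, where $\theta_1$ is a fusion of $\theta\sqcup U$ over $\theta$. By Lemma \ref{fusion}(1), we have $\theta_1\conc\theta$.
\end{proof}

We now use a theorem of Lennox and Wilson \cite{LW}: if $H_1$ and $H_2$ are subgroups of a polycyclic group, then the set $H_1H_2$ is closed in the profinite topology.

\begin{proposition}\label{decide}
Two double cosets in $\Sigma_+\backslash\cG/\Sigma_-$ are equal if and only if their images are equal in every finite quotient of $\cG$. For each graph $G$ and each relation $\approx$ as above, there is an algorithm which decides whether two diagrams represent equivalent embeddings.
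\end{proposition}

\begin{proof}
The group $\cG$ is polycyclic, and $\Sigma_+\theta\,\Sigma_-=\Sigma_+(\theta\,\Sigma_-\theta^{-1})\,\theta$. So the first assertion follows from \cite{LW}.

A polycyclic group is finitely presented, and its subgroups are finitely generated. Fix a finite presentation of $\cG$, string links representing its generators and their inverses, and finite sets of words generating $\Sigma_+$ and $\Sigma_-$.

The diagrams equivalent to a given one can be enumerated. Indeed, isotopy is generated by Reidemeister moves (see \cite{K} for graphs), the local moves are local modifications of diagrams, and concordance is generated by fusions with unlinks by Lemma \ref{fusion}. Given two diagrams, we can therefore search for words $w$ and $w'$ whose closures are equivalent to them. The search ends, by Proposition \ref{cosets}.

We then run two searches in parallel. The first looks for words $\alpha$, $\beta$ in the generators of $\Sigma_+$, $\Sigma_-$, and for a derivation of $w'=\alpha w\beta$ from the relations of $\cG$. The second looks for a homomorphism from $\cG$ to a finite group which separates the two double cosets. Exactly one of them ends, and by Proposition \ref{cosets} it gives the answer.
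\end{proof}

\subsection{Proof of Theorem \ref{class}}
The equivalence of (1) and (2) is Corollary \ref{order}. The equivalence of (2), (4) and (5), and the last assertion, are case (a) of Propositions \ref{cosets} and \ref{decide}. Since $(3)\Rightarrow(2)$ is clear, we are left with $(4)\Rightarrow(3)$. We need one more lemma. A string link is called \emph{$C_k$-trivial} if it is $C_k$-equivalent to $\1$.

\begin{lemma}\label{one}
If two string links $x$ and $y$ are $C_k$-concordant, then $x\conc\gamma\cdot y$ for some $C_k$-trivial string link $\gamma$.
\end{lemma}

\begin{proof}
The conclusion is a transitive relation between $x$ and $y$, and it holds when $x\conc y$. So we may assume that $x$ and $y$ are $C_k$-equivalent. Let $z$ be an inverse of $y$ modulo $C_k$-equivalence. Then $x\cdot z$ and $y\cdot z$ are $C_k$-trivial, and so is the reflection $\ov z\cdot\ov y$ of $y\cdot z$. Hence $\gamma=x\cdot z\cdot\ov z\cdot\ov y$ is $C_k$-trivial, and $\gamma\cdot y\conc x$.
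\end{proof}

For $\sigma\in\SL(m)$, let $\sigma\otimes\1$ denote the $2m$-string link obtained by adding $m$ trivial strands on the right. Bending the cylinder along the caps gives a homeomorphism of balls which takes each $\sigma$ to $V\cdot(\sigma\otimes\1)$. So every tangle of $m$ arcs with the same endpoints as $V$, paired in the same way, has this form. Moreover, it is $C_k$-concordant to $V$ if and only if $\sigma$ is $C_k$-concordant to $\1$.

Now let $\alpha$ be a string link representing an element of $\Sigma_+$. Then $V\cdot\alpha$ is isotopic to $V\cdot(\sigma\otimes\1)$, with $\sigma$ $C_k$-concordant to $\1$. The string link $\alpha\cdot(\ov\sigma\otimes\1)$ represents the same element of $\cG_k(m)$ as $\alpha$, and
\[ V\cdot\alpha\cdot(\ov\sigma\otimes\1)=V\cdot\big((\sigma\cdot\ov\sigma)\otimes\1\big)\conc V. \]
Thus every element of $\Sigma_+$ has a representative $\alpha$ with $V\cdot\alpha\conc V$. In the same way, every element of $\Sigma_-$ has a representative $\beta$ with $\beta\cdot C\conc C$.

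Assume (4), and choose such representatives so that $\alpha\cdot\theta\cdot\beta$ is $C_k$-concordant to $\theta'$. By Lemma \ref{one}, we have $\alpha\cdot\theta\cdot\beta\conc\gamma\cdot\theta'$ for some $C_k$-trivial $\gamma$. Therefore
\[ L=V\cdot\theta\cdot C\;\conc\;V\cdot\alpha\cdot\theta\cdot\beta\cdot C\;\conc\;V\cdot\gamma\cdot\theta'\cdot C, \]
and the last link is $C_k$-equivalent to $L'$. This proves (3). \qed

\subsection{Self $C_k$-concordance}
String links were classified up to self $C_2$-concordance in \cite{Y}, and $2$-string links up to self $C_3$-concordance in \cite{MY}. The links which are trivial for a twisted version of this relation are characterized in \cite{CST20}. For arbitrary links and all $k$, we have the following.

\begin{theorem}
Two links in $M$ are self $C_k$-concordant if and only if they cobound a Whitney tower concordance in which each tree is framed, has order $k-1$, and carries a single label. When $M=S^3$, the self $C_k$-concordance classes of $m$-component links are the double cosets $\Sigma_+\backslash\cG/\Sigma_-$ of case \textup{(b)}, and the relation is decidable for each $m$ and $k$.
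\end{theorem}

\begin{proof}
The first assertion is a special case of Theorem \ref{main}. The second is case (b) of Propositions \ref{cosets} and \ref{decide}.
\end{proof}

\section{Spatial graphs up to edge-homotopy and vertex-homotopy}\label{graphs}
Taniyama extended link-homotopy to spatial graphs in two ways \cite{T}. \emph{Edge-homotopy} is generated by isotopy and by crossing changes of an edge with itself. \emph{Vertex-homotopy} allows crossing changes between any two edges with a common vertex.

For links, both relations reduce to link-homotopy, which is classified in \cite{HL90}. Classifications are also known for particular graphs, for example for $K_4$ up to edge-homotopy \cite{N}. The coarser relation which allows all crossing changes within a connected component has been studied by Kotorii and Mizusawa, see \cite{KM}. We are not aware of an earlier classification for a general graph.

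\begin{theorem}
Let $G$ be a finite graph with $n$ edges and no isolated vertex, and let $\approx$ be edge-homotopy or vertex-homotopy. Let $\cG$ be the corresponding quotient of the group of $2n$-string links up to link-homotopy, and let $\Sigma_+$ and $\Sigma_-$ be the stabilizers of $V$ and $C$. For two embeddings $X=V\cdot\theta\cdot C$ and $X'=V\cdot\theta'\cdot C$ of $G$ in $S^3$, the following are equivalent:
\begin{enumerate}
\item $X\approx X'$,
\item $\theta'\in\Sigma_+\,\theta\,\Sigma_-$ in $\cG$,
\item the relation in $(2)$ holds in every finite quotient of $\cG$.
\end{enumerate}
Every embedding of $G$ is isotopic to one of this form, and there is an algorithm which decides whether two embeddings of $G$ are equivalent.
\end{theorem}

\begin{proof}
Apply Lemma \ref{frames}(1) and case (c) of Propositions \ref{cosets} and \ref{decide}. For edge-homotopy, take $R$ to be equality. For vertex-homotopy, let $e\,R\,e'$ mean that $e$ and $e'$ have a common vertex.
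\end{proof}

As in Remark \ref{uniform}, the algorithm depends on finitely many data attached to $G$, whose existence is all that we prove.

\end{document}
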